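\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Limits of Linear Programming for\\ Corruption Robust Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an accurate anchor vector, the linear program RobustPhaseMax recovers a signal in $\R^n$ from $O(n)$ corrupted Gaussian magnitude measurements. We ask whether a larger linear program can dispense with the anchor or tolerate more corruptions, and show that lifting gains nothing until the number $m$ of measurements is nearly $n^2$. If $m\le n^2/k^{30}$, then every relaxation built from $e^k$ inequalities, each depending on at most $k$ measurement vectors, is asymptotically no tighter than replacing the loss by its convex envelope in the natural parameter space. Any number of extra variables and equations is allowed, as are semidefinite constraints of size $k$. For the absolute deviation loss, the envelope program is RobustPhaseMax. We deduce a sharp tradeoff between anchor angle and corruption fraction for this whole class. Without an anchor, polynomial-size programs in the class need $n^{2-o(1)}$ measurements, whereas PhaseLift needs $O(n)$.
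\end{abstract}

\section{Introduction}

Phase retrieval is the task of finding $x_0\in\R^n$ from magnitudes $|\ip{a_i}{x_0}|$, and in imaging applications some of these magnitudes are grossly wrong. Two convex methods tolerate a constant fraction of such errors with $O(n)$ Gaussian measurements. The first is a robust form of PhaseLift \cite{CSV,Hand}, a semidefinite program over $n\times n$ matrices. It needs no prior information and corrects any fraction of errors below about $0.1185$ \cite{HLX1}. The second is RobustPhaseMax, which Hand and Voroninski \cite{HV} obtained by adding penalized slack variables to PhaseMax \cite{BR,GS}. It is a linear program in the natural parameter space. However, it needs an anchor close to $x_0$, which is normally supplied by a spectral method \cite{ZCL}.

Many programs lie between these two. One can add variables, multiply constraints together as in the Sherali--Adams hierarchy \cite{SA}, or replace the semidefinite cone by linear or second-order cone approximations \cite{AM}. One can also start from a better nonconvex estimator. For example, least absolute deviation on the magnitudes corrects any fraction below about $0.2043$ with no anchor \cite{HLX2}. It is natural to hope that some linear relaxation keeps part of this advantage.

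We show that this hope fails for a broad class of relaxations. With $m\le n^{2-\Omega(1)}$ measurements and size up to $\exp(n^{\Omega(1)})$, they all collapse to the simplest one, in which each term of the loss is convexified separately. So the natural parameter space, chosen in \cite{HV} for economy, already carries the full strength of the class. The result holds for a general loss and at every oversampling ratio in this range, and it applies to other Gaussian generalized linear models as well. It gives the exact anchor accuracy needed for a given corruption fraction. It also shows that an anchor-free relaxation in the class that works with $O(n)$ measurements needs weakly exponential size or a semidefinite block of polynomial size.

Earlier limits for linear programming in phase retrieval concern particular programs, such as the phase transition of PhaseMax \cite{DTL}. Lower bounds for general linear programs are mostly combinatorial. For constraint satisfaction, Sherali--Adams gaps transfer to extended formulations \cite{CLRS,KMR}, and gaps of the basic linear program transfer to Sherali--Adams \cite{GT}. Together these give the closest analogue of our collapse, for worst-case instances. Brown-Cohen and Raghavendra \cite{BCR} treated random instances, and \cite{KL} gives recent exponential bounds for semidefinite programs. On the continuous side, Fawzi \cite{Fawzi} proved that a polytope containing the trace-one positive semidefinite matrices and having comparable Gaussian width has extension complexity $\exp(\Omega(n^{1/3}))$. Song and Parrilo \cite{SP} extended this to small semidefinite blocks, and Ghosh \cite{Ghosh} obtained bounds for random polynomials on the sphere. These continuous results concern a feasible region fixed before the data are seen, so they do not cover even PhaseMax. Our constraints depend on the data, and we determine the best value attainable up to a vanishing error.

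The proof builds a signed measure on unit vectors that every allowed inequality accepts as a probability measure. Under it, each $\ip{a_i}{x}$ has essentially any law we choose with the right mean. Truncating a product of likelihood ratios is the idea of pseudo-calibration \cite{BHKKMP,BCR}, and we use hypercontractivity in the same spirit as \cite{Fawzi}. The usual product is too large when $m\gg n$. We replace it by a multilinear Wick product on a hidden hypercube, and we use Cauchy's formula to keep all errors multiplicative.

\section{Main result}

Let $A$ have independent rows $a_i\sim\mathcal N(0,I_{n\times n})$, $i=1\ldots m$. Let $b\in\R^m$ be the observations, $\phi$ a fixed unit anchor, and $\mu\ge0$ its weight. For a loss $\ell:\R^2\to[0,\infty)$, let $\ell^{**}$ be its convex envelope in the first argument. We compare the nonconvex estimator
\begin{equation}\label{eq:nonconvex}
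\min_{\|x\|_2=1}\ \Psi(x),\qquad \Psi(x)=-\mu\ip{\phi}{x}+\frac1m\sum_{i=1}^m\ell(\ip{a_i}{x},b_i),
\end{equation}
with its \emph{envelope program}
\begin{equation}\label{eq:envelope}
\min_{\|x\|_2\le1}\ \Phi(x),\qquad \Phi(x)=-\mu\ip{\phi}{x}+\frac1m\sum_{i=1}^m\ell^{**}(\ip{a_i}{x},b_i).
\end{equation}
If $\ell(y,b)=\bigl||y|-b\bigr|$ and $b\ge0$, then $\ell^{**}(y,b)=(|y|-b)_+$. Apart from the norm constraint, \eqref{eq:envelope} is then RobustPhaseMax with $\lambda=1/(\mu m)$:
\begin{equation}\label{eq:rpm}
\max\ \ip{\phi}{x}-\lambda\sum_i e_i\quad\text{s.t.}\quad |\ip{a_i}{x}|\le b_i+e_i,\quad e_i\ge0,\quad i=1\ldots m.
\end{equation}

We call $\ell$ \emph{admissible} if $\ell$ and $\ell^{**}$ are continuous and, for some $C$,
\begin{equation}\label{eq:adm}
\ell(y,b)\le C(1+y^2+b^2),\qquad \ell(y,b)-\ell^{**}(y,b)\le C(1+|y|+b^2).
\end{equation}
A \emph{residual loss} has the form $\rho(|y|-|b|)$ with $\rho\ge0$ and $\rho(0)=0$. It is admissible if $\rho$ is Lipschitz or $\rho(t)=|t|^p$ with $0<p\le2$. So are the regression losses $\rho(y-b)$ for these $\rho$, and the PhaseLift loss $|y^2-b^2|$.

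A \emph{$k$-dictionary} $\D$ is a family of at most $e^k$ Borel functions $F(x,A,b)$, chosen before the data are drawn. Each takes values in the positive semidefinite matrices of some size at most $k$, and depends on $A$ only through a fixed set of at most $k$ rows. It may depend on all of $b$, on $\phi$, and even on $x_0$. A \emph{relaxation of \eqref{eq:nonconvex} over $\D$} is a program
\[
\min\ c(v)\quad\text{s.t.}\quad v\in\mathcal A,\quad M_j(v)\succeq0,\quad j=1,2,\ldots,
\]
where $\mathcal A$ is an affine space and $c,M_j$ are affine, together with a lift $x\mapsto v(x)\in\mathcal A$ of the unit sphere. We require that $c(v(x))=\Psi(x)$, and that each slack $x\mapsto M_j(v(x))$ is a member of $\D$ evaluated at the data. The dimension, the equations defining $\mathcal A$, the lift and the selection of constraints may depend on the data arbitrarily. Linear programs are the case of $1\times1$ matrices.

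The class contains \eqref{eq:rpm}, with $3m$ slacks that depend on one row each. It contains every extended formulation with $e^k$ inequalities whose feasible region is independent of $A$, combined with constraints such as those in \eqref{eq:rpm}. It contains the relaxation of robust PhaseLift that keeps only the $s\times s$ principal submatrices, with $k=O(s\log m)$. Taking $t$ rounds of Sherali--Adams of a linear program in the class multiplies $k$ by $O(t)$. Throughout, we assume
\begin{equation}\label{eq:range}
m\ge n,\qquad k\ge\log m,\qquad m\,k^{30}\le n^2 .
\end{equation}

\begin{theorem}\label{thm:main}
For any admissible $\ell$ and any $\Lambda,\delta>0$, the following holds for all large $n$. Let $m,k$ satisfy \eqref{eq:range}, let $\D$ be a $k$-dictionary, and let $0\le\mu\le\Lambda$. Suppose that $(AP_V,b)$ is independent of $AP_{V^\perp}$ for some fixed subspace $V\ni\phi$ of dimension at most $n/2$, where $P_V$ is the orthogonal projection. Then with probability at least $1-1/n-\PP(\sum_ib_i^4>\Lambda m)$, every relaxation of \eqref{eq:nonconvex} over $\D$ has value at most
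\[
\min_{\|x\|_2\le1}\Phi(x)+\delta .
\]
\end{theorem}

The independence hypothesis holds whenever $b$ is generated from $Ax_0$, $A\phi$ and independent noise. For the absolute deviation loss the bound is attained, since the norm constraint can be added to \eqref{eq:rpm} with $n$ blocks of size two.

We say that a relaxation \emph{dominates} \eqref{eq:envelope} if it returns an estimate $\hat x(v)$ with $c(v)\ge\Phi(\hat x(v))$ for all feasible $v$. This holds for any lifting that retains the constraints and objective of the envelope program. By Theorem~\ref{thm:main}, an optimal point of such a relaxation has $\Phi(\hat x)\le\min_{\|x\|_2\le1}\Phi+\delta$, so it inherits the failures of \eqref{eq:envelope}. This yields a sharp threshold. With $Z\sim\mathcal N(0,1)$, define $z_\eps$ by $\PP(|Z|>z_\eps)=\eps$, and set
\[
\tau(\eps)=1-2e^{-z_\eps^2/2}.
\]

\begin{theorem}\label{thm:threshold}
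Fix $\eps\in(0,1)$ and $\theta\in(0,\pi/2]$. Let $x_0,\phi$ be unit vectors at angle $\theta$.
\begin{itemize}
\item[(a)] Let $\sin\theta<\tau(\eps)$ and $\lambda=\sqrt{2\pi}/(m\cos\theta)$. There are $C,\gamma>0$ such that, if $m\ge Cn$, then with probability at least $1-Ce^{-\gamma m}$ the program \eqref{eq:rpm} returns exactly $x_0$ for every $b$ that differs from $|Ax_0|$ in at most $\eps m$ entries.
\item[(b)] Let $\sin\theta>\tau(\eps)$. There is a rule for corrupting $|Ax_0|$ with the following property. For every admissible residual loss with $\ell^{**}\not\equiv0$ and every $\mu\ge0$, there is $\gamma>0$ such that, for any $k$-dictionary $\D$ satisfying \eqref{eq:range}, with probability tending to one the rule changes at most $\eps m$ entries and every optimal point of every dominating relaxation over $\D$ has $\|\hat x\pm x_0\|_2\ge\gamma$.
\end{itemize}
\end{theorem}

Part (a) is an elementary computation in the style of Dwork, McSherry and Talwar \cite{DMT}, and as $\theta\to0$ the tolerated fraction tends to their constant $0.239\ldots$ for $\ell_1$ decoding. Part (b) shows that neither lifting nor a nonconvex residual loss moves this curve. The excluded case $\ell^{**}\equiv0$ is the one in which \eqref{eq:envelope} ignores the data. Without an anchor, even random outliers are fatal, and the exponent $2$ in \eqref{eq:range} is optimal.

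\begin{theorem}\label{thm:noanchor}
Let $\mu=0$ and $\|x_0\|_2=1$.
\begin{itemize}
\item[(a)] Fix $\eps,\delta>0$ and an admissible loss with $\ell(y,|y|)=0$ for all $y$. Replace each $|\ip{a_i}{x_0}|$, independently with probability $\eps$, by the magnitude of an independent standard Gaussian. Let $\D$ be a $k$-dictionary satisfying \eqref{eq:range}. With probability tending to one, every relaxation over $\D$ has a feasible point $v$ such that $c(v)\le\delta$, and $X(v)x_0=0$ for every affine map $X$ with $X(v(x))=xx^\intercal$.
\item[(b)] Let $m/n^2\to\infty$. With probability tending to one, $x_0x_0^\intercal$ is the unique minimizer of the linear program $\min_{X=X^\intercal}\sum_i|a_i^\intercal Xa_i-b_i^2|$ for every $b$ that differs from $|Ax_0|$ in at most $m/400$ entries.
\end{itemize}
\end{theorem}

In part (a), $\Psi(x_0)$ tends to $\eps\,\E\,\ell(Z,|Z'|)$, where $Z'$ is an independent copy of $Z$. This is positive unless the loss is trivial. The relaxation therefore prefers a matrix orthogonal to the signal over the signal itself. For $m=O(n)$ this holds up to $k=\Omega(n^{1/30})$, whereas robust PhaseLift succeeds with one block of size $n$.

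Some restriction on how inequalities depend on $A$ is unavoidable, because the optimal value of \eqref{eq:nonconvex} is itself a valid inequality. Our restriction excludes cuts computed from all rows at once, such as spectral bounds, and anchors computed from the same rows. The loss is fixed and continuous, so we make no claim about exact-fit constraints on uncorrupted data. We have not optimized the exponent $30$.

\section{Proofs}

All three lower bounds come from the following proposition, which we prove after deducing the theorems.

\begin{proposition}\label{prop:measure}
Assume the hypotheses of Theorem~\ref{thm:main}, and fix $\gamma\in(0,1)$. Let $E\subset V^\perp$ be a fixed subspace of dimension $N\ge\gamma n$. Let $\bar x\perp E$ be a Borel function of $(AP_{E^\perp},b)$ with $\|\bar x\|_2\le1-\gamma$. For large $n$, outside an event of probability $n^{-2}$, the following holds whenever $\sum_ib_i^4\le\Lambda m$. There is a finitely supported signed measure $\nu$ of total mass one on the unit vectors of $\bar x+E$ such that
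\[
\int F\,d\nu\succeq0\quad\text{for all }F\in\D,\qquad\qquad\int\Psi\,d\nu\le\Phi(\bar x)+\delta .
\]
\end{proposition}

For any relaxation over $\D$, the point $v=\int v(x)\,d\nu(x)$ is an affine combination of points of $\mathcal A$, so it lies in $\mathcal A$. It satisfies $M_j(v)=\int M_j(v(x))\,d\nu\succeq0$ and $c(v)=\int\Psi\,d\nu$. Thus $v$ is feasible, with objective at most $\Phi(\bar x)+\delta$.

We will often work on the event
\begin{equation}\label{eq:bounded}
\|A\|\le3\sqrt m,\qquad \sum_ib_i^4\le\Lambda m .
\end{equation}
The first condition fails with probability at most $2e^{-m/2}$, by Corollary 5.35 in \cite{V}. On \eqref{eq:bounded}, the convex function $\Phi$ is bounded by a constant on the ball of radius $3$. It is therefore $C_0$-Lipschitz on the ball of radius $2$, where $C_0$ depends only on $\ell$ and $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $q$ with $2C_0/\sqrt q\le\delta/2$, and let $\gamma=1/(3q)$. Choose mutually orthogonal subspaces $E_1,\ldots,E_q\subset V^\perp$ of dimension $\lfloor n/(2q)\rfloor\ge\gamma n$. Let $\bar x_j$ be the minimizer of least norm of $\Phi$ over $\{x\perp E_j,\ \|x\|_2\le1-\gamma\}$. It depends only on $(AP_{E_j^\perp},b)$. Apply Proposition~\ref{prop:measure} to each pair $(E_j,\bar x_j)$ with accuracy $\delta/2$. The total failure probability, including that of the bound on $\|A\|$, is at most $1/n$.

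Let $x^*$ solve \eqref{eq:envelope}. Some $j$ has $\|P_{E_j}x^*\|_2\le q^{-1/2}$, so $(1-\gamma)P_{E_j^\perp}x^*$ is within $2/\sqrt q$ of $x^*$. Hence $\Phi(\bar x_j)\le\Phi(x^*)+\delta/2$, and the feasible point constructed from $\bar x_j$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
For a unit vector $h$, write $y_i=\ip{a_i}{x_0}$ and $s_i=\sgn(y_i)\ip{a_i}{h}$. Then $|s_i|$ is distributed as $|Z|$, and
\begin{equation}\label{eq:gauss}
\E(s_i)_+=\frac{1+\ip{h}{x_0}}{\sqrt{2\pi}},\qquad \E\bigl[|s_i|;\,|s_i|>z\bigr]=\frac{2e^{-z^2/2}}{\sqrt{2\pi}} .
\end{equation}

First, we prove (a). Eliminating $e$ turns \eqref{eq:rpm} into the minimization of $-\ip{\phi}{x}+\lambda\sum_i(|\ip{a_i}{x}|-b_i)_+$. Let $\Omega$ be the corrupted set, and move from $x_0$ to $x_0+th$ with $t>0$. Since $|y_i+t\ip{a_i}{h}|\ge|y_i|+ts_i$, the $i$th term of the sum increases by at least $t(s_i)_+$ if $i\notin\Omega$, and by at least $t((s_i)_+-|s_i|)$ if $i\in\Omega$. With $f(s)=|s|/2-(|s|-z_\eps)_+$, the sum thus increases by at least $t$ times
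\begin{equation}\label{eq:increment}
\frac12\sum_is_i+\sum_if(\ip{a_i}{h})-\eps mz_\eps .
\end{equation}
By \eqref{eq:gauss}, this has mean $m(\ip{h}{x_0}+\tau(\eps))/\sqrt{2\pi}$.

The function $f$ is Lipschitz. By symmetrization and contraction \cite[Chapters 4 and 6]{LT}, the supremum over $h$ of $|\frac1m\sum_if(\ip{a_i}{h})-\E f(Z)|$ has mean at most $4\sqrt{n/m}$. This supremum is an $m^{-1/2}$-Lipschitz function of $A$, so Gaussian concentration applies. For the linear term, the component of $\frac1m\sum_i\sgn(y_i)a_i$ along $x_0$ is an average of copies of $|Z|$, and its orthogonal component is $\mathcal N(0,I/m)$. So for any $\delta>0$, with the stated probability, \eqref{eq:increment} is within $\delta m/\sqrt{2\pi}$ of its mean for all $h$. Since $\|\phi-x_0/\cos\theta\|_2=\tan\theta$, the objective increases by at least
\[
t\Bigl(\frac{\ip{h}{x_0}+\tau(\eps)-\delta}{\cos\theta}-\ip{\phi}{h}\Bigr)\ge t\,\frac{\tau(\eps)-\delta-\sin\theta}{\cos\theta},
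\]
which is positive for small $\delta$.

Second, we prove (b). Write $\phi=x_0\cos\theta+x_1\sin\theta$ with $x_1\perp x_0$, and take $h=-x_0\sin\theta+x_1\cos\theta$, so that $h\perp\phi$. Choose $z>z_\eps$ with $\sin\theta>1-2e^{-z^2/2}$, and set
\[
b_i=0\ \text{ if }s_i<-z,\qquad b_i=|y_i|\ \text{ if }|s_i|\le z,\qquad b_i=|y_i|+s_i\ \text{ if }s_i>z .
\]
Each entry is changed with probability less than $\eps$.

For $b\ge0$ we have $\ell^{**}(y,b)=\psi((|y|-b)_+)$, where $\psi$ is the greatest convex minorant of $\rho$ on $[0,\infty)$. It is nondecreasing, vanishes at $0$, and is not identically zero. Let $G(t)=\E\,\ell^{**}(\ip{a_1}{x_0+th},b_1)$. Convexity justifies differentiating under the expectation, which gives
\[
G'(0+)=\psi'(0+)\,\E\bigl[(s_1)_+;\,s_1\le z\bigr]-\E\bigl[|s_1|\,\psi'(|y_1|-);\,s_1<-z\bigr].
\]
If $\psi'(0+)=0$, this is negative, because $\psi'>0$ at large arguments. Otherwise, monotonicity of $\psi'$ and \eqref{eq:gauss} bound it by $\psi'(0+)(1-\sin\theta-2e^{-z^2/2})/\sqrt{2\pi}<0$.

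Fix $0<t\le2\sin\theta$ with $G(t)<G(0)$, and let $\delta=(G(0)-G(t))/3$. Then $\|x_0+th\|_2\le1$, and with probability tending to one $\Phi(x_0+th)\le\Phi(x_0)-2\delta$. Theorem~\ref{thm:main}, with $V=\operatorname{span}(x_0,\phi)$ and $\Lambda$ large, gives
\[
\Phi(\hat x)\le\Phi(x_0)-\delta\le\Phi(-x_0)-\delta .
\]
Hence $\|\hat x\pm x_0\|_2\ge\min(1,\delta/C_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noanchor}]
For (a), apply Proposition~\ref{prop:measure} with $\phi=x_0$, $V=\R x_0$, $E=V^\perp$ and $\bar x=0$. Since $\ell(\pm b_i,b_i)=0$, we have $\Phi(0)=0$. The matrix $X(v)=\int xx^\intercal d\nu$ annihilates $x_0$ because $\nu$ is supported on $E$.

For (b), let $H$ be symmetric and normalized so that $q_i=a_i^\intercal Ha_i$ has $\E q_i^2=1$. Gaussian hypercontractivity gives $\E q_i^4\le81$, so $\E|q_i|\ge1/9$ by H\"older's inequality. Also $\E(|q_i|-9)_+\le1/36$. Thus the $1$-Lipschitz function $f(t)=|t|-2(|t|-9)_+$ has $\E f(q_i)\ge1/18$. For any corrupted set $\Omega$,
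\[
\sum_{i\notin\Omega}|q_i|-\sum_{i\in\Omega}|q_i|\ge\sum_if(q_i)-18|\Omega| .
\]
By symmetrization and contraction, the supremum over $H$ of $|\frac1m\sum_if(q_i)-\E f(q_1)|$ has mean at most $4\sqrt{n^2/m}\to0$. As $18/400<1/18$, the right side is positive for all $H$ with probability tending to one. This implies unique recovery.
\end{proof}

We now construct the measure. A \emph{tilt} is a real trigonometric polynomial $L(z)=\sum_\omega c(\omega)e^{\ii\omega z}$, with finitely many real frequencies, such that
\[
\inf L>0,\qquad \E L(Z)=1,\qquad \E\,ZL(Z)=0 .
\]
It is \emph{$K$-bounded}, where $K\ge2$, if its frequencies lie in $[-K,K]$, $\sum|c(\omega)|\le K$ and $L\ge1/K$.

Let $g_1,\ldots,g_m\sim\mathcal N(0,I_{N\times N})$ be independent. For $w\in\{\pm1\}^N$, put $u_j=g_j/\sqrt N$ and $z_j(w)=\ip{u_j}{w}$. We write $\E_w$ for the uniform average over $w$. Call a set $I\subset[m]$ \emph{regular} if
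\[
\|g_j\|_\infty\le k\quad\text{and}\quad|\ip{u_j}{u_l}-\mathbf 1_{j=l}|\le k/\sqrt N\qquad\text{for all }j,l\in I .
\]
The next lemma is the heart of the proof. It provides a single function $W$ that imitates the positive density $P_I(w)=\prod_{j\in I}L_j(z_j(w))$ for every small set $I$.

\begin{lemma}\label{lem:density}
Fix $K$, and let $k$ be sufficiently large, with $N\ge k^{29}$ and $N^2\ge mk^{29}$. Let $L_1,\ldots,L_m$ be deterministic $K$-bounded tilts. There is a function $W:\{\pm1\}^N\to\R$, depending on $g_1,\ldots,g_m$, with $\E_wW=1$ and the following property. Let $|I|\le k$, condition on values $(g_j)_{j\in I}$ that make $I$ regular, and let $f:\{\pm1\}^N\to[0,\infty)$ be determined by these values. Then with probability at least $1-e^{-10k}$,
\[
\bigl|\E_w[fW]-\E_w[fP_I]\bigr|\le\frac1k\Bigl(\E_w[fP_I]+e^{-10k}\|f\|_\infty\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:measure}]
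Condition on $(AP_{E^\perp},b)$. In an orthonormal basis of $E$, the projections $g_i$ of the rows $a_i$ remain independent standard Gaussians. Let $y_i=\ip{a_i}{\bar x}$ and $\beta=(1-\|\bar x\|_2^2)^{1/2}\in[\sqrt\gamma,1]$. Identify $w\in\{\pm1\}^N$ with the unit vector $x(w)=\bar x+\beta w/\sqrt N$. Then
\[
\ip{a_i}{x(w)}=y_i+\beta z_i(w),\qquad \ip{\phi}{x(w)}=\ip{\phi}{\bar x}.
\]
By \eqref{eq:range}, $k\to\infty$ and $N$ satisfies the conditions of Lemma~\ref{lem:density}. By Gaussian and Bernstein tail bounds and $N\le m\le e^k$, the set $[m]$ is regular except with probability $e^{-\Omega(k^2)}$. We work on this event and on \eqref{eq:bounded}.

First, we choose the tilts. Let $B\ge1$ be a constant fixed below, and call $i$ \emph{typical} if $|y_i|,|b_i|\le B$. By Lemma~\ref{lem:tilt}, for every $(y,b,\beta)\in[-B,B]^2\times[\sqrt\gamma,1]$ there is a tilt $L$ with
\begin{equation}\label{eq:tiltchoice}
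\E\bigl[\ell(y+\beta Z,b)L(Z)\bigr]<\ell^{**}(y,b)+\delta/4 .
\end{equation}
Both sides are continuous in $(y,b,\beta)$, so a finite list of tilts suffices. They are all $K$-bounded for some constant $K$. For typical $i$, let $L_i$ be the first tilt in the list that works for $(y_i,b_i,\beta)$. For other $i$, let $L_i=1$. These choices depend only on the conditioned variables. Let $W$ be given by Lemma~\ref{lem:density}.

Second, we bound the objective. Put $f_i(w)=\ell(y_i+\beta z_i(w),b_i)$, so that $\|f_i\|_\infty=O(m)$. Lemma~\ref{lem:density} with $I=\{i\}$ gives
\begin{equation}\label{eq:obj}
\E_w[f_iW]\le(1+1/k)\,\E_w[f_iL_i(z_i)]+o(1).
\end{equation}
By regularity, $z_i(w)$ is a Rademacher sum with variance $1+o(1)$, coefficients $o(1)$ and bounded fourth moment. For typical $i$, the functions $z\mapsto\ell(y_i+\beta z,b_i)L_i(z)$ are $O(1+z^2)$ and are equicontinuous on bounded intervals. The central limit theorem and \eqref{eq:tiltchoice} give, uniformly over typical $i$,
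\[
\E_w[f_iL_i(z_i)]\le\ell^{**}(y_i,b_i)+\delta/4+o(1).
\]

For the other indices, convexity and \eqref{eq:adm} show that $\ell^{**}(\cdot,b)$ has slope $O(1+|y|+|b|)$ at $y$. Using \eqref{eq:adm} again,
\[
\E_wf_i\le\ell^{**}(y_i,b_i)+CR_i,\qquad R_i=1+|y_i|+b_i^2>B .
\]
By \eqref{eq:bounded}, the sum of $R_i$ over these indices is at most $\sum_iR_i^2/B\le Cm/B$. The constants here do not depend on $B$. Taking $B$ large and averaging \eqref{eq:obj}, we obtain
\begin{equation}\label{eq:objfinal}
\frac1m\sum_i\E_w[f_iW]\le\frac1m\sum_i\ell^{**}(y_i,b_i)+\frac\delta2+o(1).
\end{equation}

Third, we treat the constraints. Let $F\in\D$ depend on the rows in $I$. Condition further on $(g_j)_{j\in I}$, so that $F$ becomes a fixed function of $w$. There is a probability measure $\pi_F$ on $\{\pm1\}^N$ such that
\[
F(w)\preceq k\,\Pi_F\quad\text{for all }w,\qquad\text{where }\Pi_F=\int F\,d\pi_F .
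\]
This is the optimal design argument of Kiefer and Wolfowitz \cite{KW}. Restrict to the span of the ranges of the $F(w)$ and maximize $\log\det\Pi_F$, taking the maximizer of least norm. The first-order condition then gives $\operatorname{tr}(\Pi_F^{-1}F(w))\le k$.

On this span, $\Sigma=\E_w[FP_I]+ke^{-10k}\Pi_F$ is positive definite. Take a $1/4$-net of the sphere $\{h^\intercal\Sigma h=1\}$ in the norm of $\Sigma$, with at most $9^k$ points \cite[Lemma 5.2]{V}. For $h$ in the net, Lemma~\ref{lem:density} with $f=h^\intercal Fh$ gives $|h^\intercal(\E_w[FW]-\E_w[FP_I])h|\le1/k$. Passing from the net to the sphere costs a factor of two \cite[Lemma 5.4]{V}, so
\begin{equation}\label{eq:almostpsd}
\E_w[FW]\succeq\E_w[FP_I]-\frac2k\,\Sigma\succeq-2e^{-10k}\,\Pi_F .
\end{equation}
We have used Lemma~\ref{lem:density} at most $m+e^k9^k$ times. The total failure probability is therefore at most $n^{-2}$ for large $n$.

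Finally, let $\nu$ be the image under $w\mapsto x(w)$ of
\[
(1-e^{-8k})\,2^{-N}W+\frac{e^{-8k}}{|\D|}\sum_{F\in\D}\pi_F .
\]
It has total mass one. By \eqref{eq:almostpsd}, $\int F\,d\nu\succeq(e^{-9k}-2e^{-10k})\Pi_F\succeq0$ for every $F\in\D$. The second term of $\nu$ adds $O(me^{-8k})=o(1)$ to the bound \eqref{eq:objfinal}, and the anchor term is constant on the support of $\nu$. Hence $\int\Psi\,d\nu\le\Phi(\bar x)+\delta$.
\end{proof}

It remains to establish the lemmas. The first says that tilts realize the convex envelope.

\begin{lemma}\label{lem:tilt}
Let $\psi:\R\to[0,\infty)$ be continuous with $\psi(z)=O(1+z^2)$. For every $\delta>0$ there is a tilt $L$ with $\E[\psi(Z)L(Z)]<\psi^{**}(0)+\delta$.
\end{lemma}
\begin{proof}
The value $\psi^{**}(0)$ is the infimum of the integral of $\psi$ over finitely supported probability laws of mean zero. Take a law within $\delta/2$ of the infimum. Convolve it with a narrow, symmetric, continuous bump, and mix in a small multiple of the standard Gaussian. The result has mean zero. Its density $L_0$ relative to the Gaussian is a positive constant plus a nonnegative continuous function of compact support, and $\E[\psi L_0]<\psi^{**}(0)+\delta$.

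Periodize $L_0$ with a long period and take Fej\'er means. This gives trigonometric polynomials $L$ that lie between two fixed positive constants and converge pointwise to $L_0$. By dominated convergence, $\E L\to1$, $\E ZL\to0$ and $\E\psi L\to\E\psi L_0$. Subtract a vanishing multiple of $\sin z$ to make $\E ZL=0$, and then divide by $\E L$.
\end{proof}

The next two lemmas are moment bounds. Both rest on the following inequality \cite{RX}. If $p\ge2$ and $X,Y$ are complex random variables with $\E[Y\mid X]=0$, then
\begin{equation}\label{eq:smooth}
\|X+Y\|_p^2\le\|X\|_p^2+(p-1)\|Y\|_p^2 .
\end{equation}

\begin{lemma}\label{lem:chaos}
Let $Y_0,Y_1,\ldots,Y_M$ be independent. For $S\subset[M]$, let $X_S$ be a complex function of $Y_0$ and $(Y_t)_{t\in S}$ whose average over any one $Y_t$, $t\in S$, is zero. Then for $p\ge2$,
\[
\Bigl\|\sum_SX_S\Bigr\|_p^2\le\sum_Sp^{|S|}\,\|X_S\|_p^2 .
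\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:smooth} to the sums over $S\not\ni M$ and over $S\ni M$. Then use induction on $M$ for each sum, treating $(Y_0,Y_M)$ as the new $Y_0$ in the second.
\end{proof}

\begin{lemma}\label{lem:level}
Let $p\ge2$, $\sigma>0$ and $\eta\in\C^N$ satisfy $\|\eta\|_\infty\le1/2$, $p\sigma^2\le1/4$ and $\sigma^2\|\eta\|_2^2\le1/4$. Put $\tilde w_t=w_t/(1+\ii\eta_tw_t)$. Let $\xi_1,\ldots,\xi_N$ be independent centered complex random variables with $p\|\xi_t\|_p^2\le\sigma^2$. Then for every $G:\{\pm1\}^N\to\C$,
\[
\Bigl\|\,\E_w\Bigl[G(w)\prod_t(1+\ii\xi_t\tilde w_t)\Bigr]\Bigr\|_p\le5\bigl(\E_w|G|+e^{-p}\|G\|_\infty\bigr).
\]
\end{lemma}
\begin{proof}
We have $\tilde w_t=\alpha_t+w_t/(1+\eta_t^2)$ with $|\alpha_t|\le\frac43|\eta_t|$. If $X,Y$ are functions of the coordinates other than $w_t$, then \eqref{eq:smooth} and Cauchy--Schwarz give
\[
\|X+\sigma\tilde w_tY\|_p^2\le\bigl(\|X\|_p+\sigma|\alpha_t|\|Y\|_p\bigr)^2+\tfrac12\|Y\|_p^2\le(1+2\sigma^2|\alpha_t|^2)\bigl(\|X\|_p^2+\|Y\|_p^2\bigr).
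\]
Write $\tilde w^S=\prod_{t\in S}\tilde w_t$. Induction over $t$ yields $\|\sum_Sc_S\sigma^{|S|}\tilde w^S\|_p^2\le e\sum_S|c_S|^2$ for all coefficients $c_S$. By duality,
\[
\sum_S\sigma^{2|S|}\,\bigl|\E_w[G\tilde w^S]\bigr|^2\le e\,\|G\|_{p/(p-1)}^2 .
\]
By Lemma~\ref{lem:chaos}, the left side bounds the square of the norm in the statement. Finally,
\[
\|G\|_{p/(p-1)}\le\|G\|_1^{1-1/p}\|G\|_\infty^{1/p}\le e\bigl(\|G\|_1+e^{-p}\|G\|_\infty\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Constants in this proof depend only on $K$. If $L_j(z)=\sum_\omega c_j(\omega)e^{\ii\omega z}$, let $\kappa_j$ be the complex measure with mass $c_j(\omega)e^{-\omega^2/2}$ at each frequency $\omega$. It has total variation at most $K$, and the definition of a tilt gives
\begin{equation}\label{eq:kappa}
\int d\kappa_j=1,\qquad\int\omega\,d\kappa_j=0,\qquad\int e^{\ii\omega z+\omega^2/2}\,d\kappa_j=L_j(z).
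\end{equation}
Let $\kappa_j^0$ be $\kappa_j$ minus the unit mass at $0$. For $\xi\in\C^N$, put $\chi(\xi,w)=\prod_t(1+\ii\xi_tw_t)$. Define
\[
W(w)=\sum_{\substack{J\subset[m]\\|J|\le2k}}\ \int\chi\Bigl(\sum_{j\in J}\omega_ju_j,\,w\Bigr)\prod_{j\in J}\kappa^0_j(d\omega_j).
\]
This is real, because $\kappa_j(\{-\omega\})$ is the conjugate of $\kappa_j(\{\omega\})$. Since $\E_w\chi=1$ and each $\kappa_j^0$ has total mass zero, $\E_wW=1$.

Fix $I$, $(g_j)_{j\in I}$ and $f$ as in the statement, and set
\[
p=(10+\log K)k,\qquad\Gamma=\E_w[fP_I]+e^{-10k}\|f\|_\infty .
\]
For $\omega\in\C^I$, let $\eta(\omega)=\sum_{j\in I}\omega_ju_j$. For $0\le d\le2k$, define a measure on $\R^I$ by
\[
\lambda_d=\sum_{J'\subset I,\ |J'|\le2k-d}\ \bigotimes_{j\in J'}\kappa_j^0,
\]
where the coordinates outside $J'$ are set to zero. If $d\le k$, every subset of $I$ occurs, so $\lambda_d=\bigotimes_{j\in I}\kappa_j$. Splitting each index set in $W$ into its parts inside and outside $I$, we obtain
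\begin{gather*}
\E_w[fW]=\sum_{J\subset I^c,\ |J|\le2k}X_J,\qquad X_J=\int H_{|J|}\Bigl(\sum_{j\in J}\omega_ju_j\Bigr)\prod_{j\in J}\kappa_j^0(d\omega_j),\\
H_d(\xi)=\int\E_w\bigl[f(w)\,\chi(\eta(\omega)+\xi,w)\bigr]\,\lambda_d(d\omega).
\end{gather*}
The polynomial $H_d$ is fixed by the conditioning and is affine in each coordinate of $\xi$. Averaging $H_d(\xi+\omega_ju_j)$ over $g_j$ therefore gives $H_d(\xi)$, which does not depend on $\omega_j$ and integrates to zero against $\kappa_j^0$. Thus $X_J$ has mean zero in each $g_j$, $j\in J$.

First, we represent $H_d$ in terms of $fP_I$. Let $\zeta$ be uniform on the torus $\{|\zeta_j|=k^3,\ j\in I\}$. For an entire function $h$ and $\omega\in[-K,K]^I$, Cauchy's formula reads $h(\omega)=\E_\zeta[h(\zeta)\prod_j\zeta_j/(\zeta_j-\omega_j)]$. We apply it to
\[
h(\omega)=\chi(\eta(\omega)+\xi,w)\exp\Bigl(-\ii\sum_{j\in I}\omega_jz_j-\frac12\sum_{j\in I}\omega_j^2\Bigr),\qquad z_j=z_j(w).
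\]
With $\eta=\eta(\zeta)$ and $\tilde w_t=w_t/(1+\ii\eta_tw_t)$, this gives
\begin{equation}\label{eq:rep}
H_d(\xi)=\E_\zeta\,\E_w\Bigl[f\,Q_d\,T\prod_t(1+\ii\xi_t\tilde w_t)\Bigr],
\end{equation}
where
\[
Q_d=\int\prod_{j\in I}\frac{\zeta_j\,e^{\ii\omega_jz_j+\omega_j^2/2}}{\zeta_j-\omega_j}\,\lambda_d(d\omega),\qquad T=\chi(\eta,w)\exp\Bigl(-\ii\sum_{j\in I}\zeta_jz_j-\frac12\sum_{j\in I}\zeta_j^2\Bigr).
\]

Regularity of $I$ implies
\begin{equation}\label{eq:eta}
\|\eta\|_\infty\le\frac{k^5}{\sqrt N},\qquad\|\eta\|_2^2\le2k^7,\qquad\Bigl|\sum_t\eta_t^2-\sum_{j\in I}\zeta_j^2\Bigr|\le\frac{k^9}{\sqrt N}.
\end{equation}
We have $\log(1+\ii\eta_tw_t)=\ii\eta_tw_t+\eta_t^2/2+O(|\eta_t|^3)$ and $\sum_t\eta_tw_t=\sum_j\zeta_jz_j$. Hence
\begin{equation}\label{eq:T}
T=\exp\bigl(O(k^{12}/\sqrt N)\bigr)=1+O(k^{-2}).
\end{equation}

To estimate $Q_d$, let $\tilde L_j=\sum_\omega c_j(\omega)e^{\ii\omega z_j}\zeta_j/(\zeta_j-\omega)$. Since $L_j$ is $K$-bounded,
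\[
|\tilde L_j-L_j(z_j)|\le2K^2k^{-3}\le2K^3k^{-3}L_j(z_j).
\]
For $d\le k$ we get $Q_d=\prod_{j\in I}\tilde L_j=(1+O(k^{-2}))P_I$. For $d>k$, $Q_d$ is a sum of products $\prod_{j\in J'}(\tilde L_j-1)$ over distinct $J'\subset I$, so $|Q_d|\le\prod_{j\in I}(2+|\tilde L_j|)\le(3K)^kP_I$. Together with \eqref{eq:rep} and \eqref{eq:T}, this shows that
\begin{equation}\label{eq:mainterm}
X_\emptyset=H_0(0)=(1+O(k^{-2}))\,\E_w[fP_I],\qquad|fQ_dT|\le2(3K)^dfP_I\quad\text{for }d\ge1 .
\end{equation}

Second, we bound $X_J$ for $|J|=d\ge1$. Let $r=\sqrt N/k^6$, and take complex numbers $\omega_j$, $j\in J$, of modulus $r$. The coordinates of $\xi=\sum_{j\in J}\omega_ju_j$ are independent and centered, with Gaussian real and imaginary parts. For large $k$,
\[
p\|\xi_t\|_p^2\le p^2dr^2/N\le k^{-8}.
\]
By \eqref{eq:eta}, Lemma~\ref{lem:level} applies for each $\zeta$ with $\sigma=k^{-4}$ and $G=fQ_dT$. Since $e^{-p}\|P_I\|_\infty\le e^{-p}K^k=e^{-10k}$, equations \eqref{eq:rep} and \eqref{eq:mainterm} yield
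\begin{equation}\label{eq:H}
\Bigl\|H_d\Bigl(\sum_{j\in J}\omega_ju_j\Bigr)\Bigr\|_p\le10\,(3K)^d\,\Gamma .
\end{equation}

Now apply Cauchy's formula in the variables $(\omega_j)_{j\in J}$, on circles of radius $r$. It expresses $X_J$ as an average of the quantities in \eqref{eq:H}, with one weight for each $j\in J$. At a point $\zeta'$ of the circle, that weight is
\[
\int\frac{\zeta'}{\zeta'-\omega}\,\kappa_j^0(d\omega)=\int\frac{\omega^2}{\zeta'(\zeta'-\omega)}\,\kappa_j(d\omega),
\]
where the constant and linear terms vanish by \eqref{eq:kappa}. Its modulus is at most $2K^3/r^2$. Therefore
\[
\|X_J\|_p\le10\,\Gamma\,\bigl(6K^4k^{12}/N\bigr)^d .
\]

Finally, there are at most $m^d$ sets $J$ of size $d$. Lemma~\ref{lem:chaos} and the assumption $N^2\ge mk^{29}$ give
\[
\Bigl\|\sum_{J\ne\emptyset}X_J\Bigr\|_p^2\le100\,\Gamma^2\sum_{d\ge1}\Bigl(\frac{36K^8\,p\,m\,k^{24}}{N^2}\Bigr)^d=O(k^{-4})\,\Gamma^2 .
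\]
By Markov's inequality, this sum is $O(k^{-2})\Gamma$ except with probability $e^{-p}\le e^{-10k}$. Combining this with \eqref{eq:mainterm} gives $|\E_w[fW]-\E_w[fP_I]|=O(k^{-2})\Gamma\le\Gamma/k$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AM} A. A. Ahmadi and A. Majumdar. DSOS and SDSOS optimization: more tractable alternatives to sum of squares and semidefinite optimization. \emph{SIAM J. Appl. Algebra Geom.}, 3:193--230, 2019.
\bibitem{BR} S. Bahmani and J. Romberg. Phase retrieval meets statistical learning theory: a flexible convex relaxation. arXiv:1610.04210, 2016.
\bibitem{BHKKMP} B. Barak, S. Hopkins, J. Kelner, P. Kothari, A. Moitra and A. Potechin. A nearly tight sum-of-squares lower bound for the planted clique problem. \emph{FOCS}, 2016.
\bibitem{BCR} J. Brown-Cohen and P. Raghavendra. Extended formulation lower bounds for refuting random CSPs. arXiv:1911.02911, 2019.
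\bibitem{CSV} E. Cand\`es, T. Strohmer and V. Voroninski. PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming. \emph{Comm. Pure Appl. Math.}, 66, 2013.
\bibitem{CLRS} S. O. Chan, J. R. Lee, P. Raghavendra and D. Steurer. Approximate constraint satisfaction requires large LP relaxations. \emph{J. ACM}, 63, 2016.
\bibitem{DTL} O. Dhifallah, C. Thrampoulidis and Y. M. Lu. Phase retrieval via linear programming: fundamental limits and algorithmic improvements. arXiv:1710.05234, 2017.
\bibitem{DMT} C. Dwork, F. McSherry and K. Talwar. The price of privacy and the limits of LP decoding. \emph{STOC}, 2007.
\bibitem{Fawzi} H. Fawzi. On polyhedral approximations of the positive semidefinite cone. arXiv:1811.09649, 2018.
\bibitem{Ghosh} M. Ghosh. Random harmonics and LP integrality gaps for polynomial optimization on the sphere. arXiv:2611.08836, 2026.
\bibitem{GT} M. Ghosh and M. Tulsiani. From weak to strong LP gaps for all CSPs. arXiv:1608.00497, 2016.
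\bibitem{GS} T. Goldstein and C. Studer. PhaseMax: convex phase retrieval via basis pursuit. \emph{IEEE Trans. Inform. Theory}, 64, 2018.
\bibitem{Hand} P. Hand. PhaseLift is robust to a constant fraction of arbitrary errors. arXiv:1502.04241, 2015.
\bibitem{HV} P. Hand and V. Voroninski. Corruption robust phase retrieval via linear programming. arXiv:1612.03547, 2016.
\bibitem{HLX1} G. Huang, S. Li and H. Xu. Robust outlier bound condition to phase retrieval with adversarial sparse outliers. arXiv:2311.13219, 2023.
\bibitem{HLX2} G. Huang, S. Li and H. Xu. Adversarial phase retrieval via nonlinear least absolute deviation. arXiv:2312.06190, 2023.
\bibitem{KW} J. Kiefer and J. Wolfowitz. The equivalence of two extremum problems. \emph{Canad. J. Math.}, 12:363--366, 1960.
\bibitem{KL} P. K. Kothari and A. D. Lin. Exponential lower bounds on semidefinite programming relaxations for CSPs. arXiv:2612.02300, 2026.
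\bibitem{KMR} P. K. Kothari, R. Meka and P. Raghavendra. Approximating rectangles by juntas and weakly-exponential lower bounds for LP relaxations of CSPs. \emph{STOC}, 2017.
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{RX} \'E. Ricard and Q. Xu. A noncommutative martingale convexity inequality. \emph{Ann. Probab.}, 44:867--882, 2016.
\bibitem{SA} H. D. Sherali and W. P. Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. \emph{SIAM J. Discrete Math.}, 3, 1990.
\bibitem{SP} D. Song and P. A. Parrilo. On approximations of the PSD cone by a polynomial number of smaller-sized PSD cones. arXiv:2105.02080, 2021.
\bibitem{V} R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing: Theory and Applications}. Cambridge University Press, 2012.
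\bibitem{ZCL} H. Zhang, Y. Chi and Y. Liang. Median-truncated nonconvex approach for phase retrieval with outliers. arXiv:1603.03805, 2016.
\end{thebibliography}

\end{document}
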